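\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\astab}{astab}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}
\def\Nset{{\mathbb N}}
\def\Zset{{\mathbb Z}}
\def\Rset{{\mathbb R}}
\def\mm{{\mathfrak m}}
\def\Ccal{{\mathcal C}}
\def\one{{\mathbf 1}}

\title[Stability index of monomial ideals]{The optimal order of the stability index of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a monomial ideal of a polynomial ring $R$ in $r\geq 3$ variables, generated in degrees at most $d$. We prove that $\Ass(R/I^n)$ and $\depth R/I^n$ are independent of $n$ for $n\geq 12r^2d^{r-2}$. The exponent $r-2$ is optimal for both.
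\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a non-zero proper monomial ideal of $R=K[t_1,\dots,t_r]$, where $K$ is a field, and suppose that $I$ is generated by $s$ monomials of degree at most $d$. By two theorems of M. Brodmann \cite{B1,B2}, the set $\Ass(R/I^n)$ and the number $\depth R/I^n$ are eventually constant. The least $n\geq1$ from which they are constant are denoted by $\astab(I)$ and $\dstab(I)$, respectively.

L. T. Hoa \cite{H1} gave an explicit bound on $\astab(I)$ in terms of $r$, $s$ and $d$, in which the exponent of $d$ grows with $s$. He also showed by examples that, for fixed $r$, no bound can have order less than $d^{r-2}$. C. Heuberger, J. Rath and R. Rissner \cite{HRR} improved the part of his estimate which says when the sets $\Ass(R/I^n)$ become decreasing. The best bounds so far are due to T. N. Trung \cite{T2}, who answered a question of \cite{H2} by proving, for $r\geq3$ and $s\geq2$, that
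$$\astab(I)\leq \tfrac14(4\mathrm e)^{r-1}d^{r-1}\quad\text{and}\quad
\astab(I)\leq \min\{r,s\}(s-1)d^{\min\{r-1,s-2\}}.$$
He left open whether $r-1$ can be replaced by $r-2$. For the associated primes of the integral closures of the powers, the exponent $r-2$ was already known \cite{T1,HT}.

Our purpose is to settle this question. For $r,s\geq2$ and $k=\min\{r,s\}$ we show that
$$\astab(I),\ \dstab(I)\ \leq\ k\min\{s-1,12k\}\,d^{k-2}\ \leq\ 12r^2d^{r-2}.$$
Thus the exponent of $d$ drops to its optimal value, and the coefficient is quadratic in $r$ instead of exponential. Bounding $\dstab(I)$ is part of Problem 1 in \cite{H2}, and we are not aware of an earlier explicit bound valid for all monomial ideals. In the other direction, for $r\geq 3$ and $d\geq r-1$ we construct an ideal for which both indices exceed $(d-r+2)^{r-2}$.

The proof depends on the shape of the Newton polyhedron of $I$. If it has a compact facet, we write down an element of $H^0_\mm(R/I^n)$, where $\mm=(t_1,\dots,t_r)$. If it has none, we compare an integer solution of the system of linear constraints describing $I^n$ with a real solution, which we choose by a fixed point argument. For this real solution all relevant determinants have order at most $r-1$ and contain a row of ones. This is the source of the exponent $r-2$. A separate treatment of the generators that occur fewer than $\sqrt d$ times removes the dependence on $s$.

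Section 1 deals with linear constraints only, and its goal is Proposition \ref{key}. Section 2 applies it to the powers of $I$. The main result is Theorem \ref{main}, and it is followed by the example which shows that the exponent is optimal.

Several ideas are borrowed. The translation into linear constraints follows \cite{H1}. Splitting the difference of an integer and a real solution along extreme rays is the proximity argument of W. Cook, A. Gerards, A. Schrijver and \'E. Tardos \cite{CGST}, which is applied to the present problem in \cite{T2}. The counting in Lemma \ref{sparse} goes back to F. Eisenbrand and G. Shmonin \cite{ES}, and sparsity was used to improve proximity bounds in \cite{LPSX}. The fixed point step in Lemma \ref{adapted} is a variant of the Knaster--Kuratowski--Mazurkiewicz lemma. Proposition \ref{compact} adapts an argument of \cite{HT} for integral closures.

\section{Real and integer solutions of linear constraints}

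In this section $r\geq3$, $s\geq2$ and $d\geq1$ are integers, and $k=\min\{r,s\}$. We write $[r]=\{1,\dots,r\}$ and $\one=(1,\dots,1)$, and $e_i$ denotes the $i$-th unit vector. For a real vector $x$ we write $|x|=\sum_jx_j$, the sum being taken \emph{with signs}. Inequalities between vectors are coordinatewise.

Let $A$ be a matrix with columns $a_1,\dots,a_s\in\Nset^r$ such that $|a_j|\leq d$. For $b\in\Rset^r$ and an integer $n\geq1$, consider the system
$$\Sigma(b,n):\qquad Ay\leq b,\qquad |y|=n,\qquad y\geq0 .$$
It has a real solution if and only if $b\in nP$, where
$$P=\conv\{a_1,\dots,a_s\}+\Rset^r_+ .$$

For $W\subseteq[r]$, let $A_W$ be the matrix formed by the row $\one$ and the rows of $A$ indexed by $W$. Whenever we choose a basis of the row space of some columns of $A_W$, we include the row $\one$. The following estimate then applies to Cramer's rule.

\begin{Lemma}\label{det}
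If $W$ has $q$ elements, then a square matrix formed by $q+1$ columns of $A_W$ has determinant of absolute value at most $d^q$.
\end{Lemma}

\begin{proof}
Multiply the row $\one$ by $d$ and subtract all other rows from it. The new matrix is non-negative and each of its columns has sum $d$. So its determinant has absolute value at most $d^{q+1}$.
\end{proof}

For a non-zero vector $w\in\Rset_+^r$ put $\gamma(w)=\min_jw\cdot a_j$. We say that $w$ \emph{supports} a set $\tau\subseteq[s]$ if $w\cdot a_j=\gamma(w)$ for all $j\in\tau$. If $w$ supports $\tau$, and $x\in\Rset^s$ satisfies $|x|=0$ and $x_j\geq0$ for $j\notin\tau$, then
\begin{equation}\label{height}
w\cdot Ax=\sum_jx_j\big(w\cdot a_j-\gamma(w)\big)\geq0 ,
\end{equation}
and equality implies that $w$ supports $\supp x$.

The face of $P$ on which $w$ is minimal is compact if and only if all entries of $w$ are positive. For the rest of this section we assume:

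\medskip
($\sharp$) no facet of $P$ is compact.
\medskip

\noindent So the normal vector of each facet has a zero entry, and compact faces have dimension at most $r-2$.

A real solution $y^*$ of $\Sigma(c,n)$ will be called \emph{adapted} if its support $\tau$ has at most $r$ elements and
\begin{itemize}
\item[(a)] $\tau$ is supported by a vector $w^0$ all of whose entries are positive;
\item[(b)] for each $i$ with $(Ay^*)_i<c_i$, the set $\tau$ is supported by a vector $w^i$ with $w^i_i=0$.
\end{itemize}

\begin{Lemma}\label{adapted}
If $c\in nP$, then $\Sigma(c,n)$ has an adapted solution.
\end{Lemma}

\begin{proof}
Fix one inner normal for each facet of $P$, and let $w$ range over these normals. Then $nP$ is defined by the inequalities $w\cdot q\geq n\gamma(w)$. Call $w$ \emph{tight} at $q$ if equality holds. We look for $q\in nP$ with $q\leq c$ such that, for every $i$,
\begin{itemize}
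\item[(a$'$)] some $w$ tight at $q$ has $w_i>0$;
\item[(b$'$)] either $q_i=c_i$, or some $w$ tight at $q$ has $w_i=0$.
\end{itemize}
These conditions are closed in $(q,c)$, and $0\leq q\leq c$. Replacing $c$ by $c+\varepsilon\one$ and passing to a limit, we may therefore assume that $c$ is an interior point of $nP$.

For $\theta\in\Rset_+^r$ define
$$\|\theta\|=\max_w\frac{w\cdot\theta}{w\cdot c-n\gamma(w)},\qquad
f_i(\theta)=\|\theta\|-\|\theta-\theta_ie_i\| .$$
Then $c-\theta\in nP$ if and only if $\|\theta\|\leq1$. The function $\|\cdot\|$ is continuous, monotone, subadditive, positively homogeneous, and positive for $\theta\neq0$. Hence $0\leq f_i(\theta)\leq\theta_i\|e_i\|$. By ($\sharp$), a normal attaining the maximum has a zero entry, so $\min_if_i(\theta)=0$ for every $\theta$.

Put $\lambda=1/\max_i\|e_i\|$. The continuous map with coordinates
$$\theta_i-\lambda f_i(\theta)+\frac\lambda r\sum_{l=1}^rf_l(\theta)\qquad(i=1,\dots,r)$$
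sends the simplex $\{\theta\geq0,\ |\theta|=1\}$ to itself. By Brouwer's theorem it has a fixed point $\theta$. There all the $f_i(\theta)$ are equal, hence they are all zero. Rescale so that $\|\theta\|=1$, and put $q=c-\theta\in nP$. At least one normal is tight at $q$. If $\theta_i>0$, then a normal attaining the maximum $\|\theta-\theta_ie_i\|=1$ is tight at $q$ and has $w_i=0$. Thus (b$'$) holds.

Now go through $i=1,\dots,r$. If (a$'$) fails for $i$, decrease $q_i$ as far as possible within $nP$. After this step (a$'$) holds for $i$. All normals that were tight before have $w_i=0$, so they stay tight and (b$'$) is preserved. In the end both conditions hold.

Let $w^0$ be the sum of the normals tight at $q$. Its entries are positive, and $q/n$ lies on the compact face of $P$ where $w^0$ is minimal. By Carath\'eodory's theorem, $q/n$ is a convex combination of at most $r-1$ columns $a_j$ lying on this face. This gives a solution $y^*$ with $Ay^*=q$, whose support is supported by $w^0$ and by every tight normal. By (b$'$) it is adapted.
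\end{proof}

The next lemma explains the use of adapted solutions.

\begin{Lemma}\label{rank}
Let $y^*$ be an adapted solution of $\Sigma(c,n)$ with support $\tau$. Let $0\neq x\in\Rset^s$ satisfy $|x|=0$ and $x_j\geq0$ for $j\notin\tau$. Assume that $(Ay^*)_i<c_i$ whenever $(Ax)_i>0$. Put $S=\supp x$ and $W=\{i:(Ax)_i=0\}$.
\begin{itemize}
\item[(i)] The columns of $A_W$ indexed by $S$ have rank at most $r-1$.
\item[(ii)] If this rank is $r-1$, then $Ax'\geq0$ for every $x'\in\ker A_W$ such that $\supp x'\subseteq S$ and $x'_j\geq0$ for $j\notin\tau$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $V=[r]\setminus W$. We apply (\ref{height}) to $x$ and to $x'$.

If $V=\emptyset$, then $w^0\cdot Ax=0$, so $w^0$ supports $S$. The columns $a_j$, $j\in S$, then lie on a compact face, whose dimension is at most $r-2$. This gives (i). Moreover $Ax'=0$.

Let $V=\{i\}$. Since $w^0\cdot Ax\geq0$, we have $(Ax)_i>0$, so $w^i$ exists. As $w^i\cdot Ax=0$, the vector $w^i$ supports $S$. This is a non-trivial linear relation among the $r$ rows of $A_W$ restricted to $S$, which gives (i). The vector $Ax'$ is a multiple of $e_i$, and it is non-negative because $w^0\cdot Ax'\geq0$.

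If $V$ has at least two elements, then $A_W$ has at most $r-1$ rows and (i) is clear. Assume that the rank is $r-1$. Then $V=\{i,l\}$, and the rows of $A_W$ are independent on $S$. Since $w^0\cdot Ax\geq0$, we may assume $(Ax)_i>0$. If $w^i_l=0$, then $w^i\cdot Ax=0$, and as before $w^i$ gives a relation among the rows of $A_W$ on $S$. Hence $w^i_l>0$. From $w^i_l(Ax)_l=w^i\cdot Ax\geq0$ and $l\in V$ we get $(Ax)_l>0$. By symmetry, $w^l$ exists and $w^l_i>0$. Finally,
$$w^i_l(Ax')_l=w^i\cdot Ax'\geq0\quad\text{and}\quad w^l_i(Ax')_i=w^l\cdot Ax'\geq0,$$
so $Ax'\geq0$.
\end{proof}

We also need an integer solution with few large entries.

\begin{Lemma}\label{sparse}
If $\Sigma(b,n)$ has an integer solution, then it has an integer solution $y$ such that
$$\sum_{j=1}^s\min\{1,y_j/\sqrt d\}<5r .$$
\end{Lemma}

\begin{proof}
Choose the integer solution $y$ for which $((Ay)_r,y_1,\dots,y_s)$ is lexicographically smallest. To an integer vector $u$ with $0\leq u\leq y$ assign
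$$\Big((Au)_1,\dots,(Au)_{r-1},\ d|u|-\sum_{i<r}(Au)_i\Big)\in\Nset^r .$$
The coordinates of this point add up to $d|u|$. The assignment is injective: if $u\neq u'$ had the same image, then one of $y\pm(u-u')$ would be a smaller solution.

Put $\rho=\sqrt d$, $\kappa_j=\min\{1,y_j/\rho\}$ and $\bar y_j=\min\{y_j,\lceil\rho\rceil\}$, and write $\sum_j\kappa_j=\beta r$. We have $\rho\kappa_j\leq\bar y_j\leq(\rho+1)\kappa_j$ and $(1+\rho)^{\kappa_j}\leq1+\rho\kappa_j$. Counting the vectors $0\leq u\leq\bar y$, we obtain
$$(1+\rho)^{\beta r}\leq\prod_j(1+\bar y_j)\leq\binom{d|\bar y|+r}{r}\leq\Big(\mathrm e\big(\beta\rho^2(\rho+1)+1\big)\Big)^r .$$
Suppose $\beta\geq5$. Then $\beta\rho^2(\rho+1)\geq10$, and it follows that
$$(1+\rho)^{\beta-1}\leq1.1\,\mathrm e\,\beta\rho^2<3\beta\rho^2 .$$
On the other hand $(1+\rho)^2\geq4\rho$, so $(1+\rho)^{\beta-1}\geq2^{\beta-1}\rho^2$. This is a contradiction, since $2^{\beta-1}>3\beta$ for $\beta\geq5$.
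\end{proof}

Set
$$D=d^{k-2}\qquad\text{and}\qquad T=\min\{s-1,12k\}\,D .$$

\begin{Proposition}\label{key}
Let $b,c\in\Zset^r$ satisfy $c-\one\leq b\leq c$. Let $y^*$ be an adapted solution of $\Sigma(c,n)$, and let $v$ be an index with $y^*_v>T$. If $\Sigma(b,n)$ has an integer solution, then it has an integer solution whose $v$-th entry is positive.
\end{Proposition}

\begin{proof}
Take $y$ as in Lemma \ref{sparse}. We may assume $y_v=0$. Put $z=y-y^*$ and $\tau=\supp y^*$. Then $z_v<-T$, and $z_j=y_j\geq0$ for $j\notin\tau$.

\medskip
\emph{Step 1: choice of an extreme ray.} If $s-1\leq12k$, let $L=\emptyset$. Otherwise $k=r$, and we let
$$L=\{j\notin\tau:\ 0<y_j<\sqrt d\}.$$
Put $\Lambda=\sum_{j\in L}y_j$ and $H=\supp z\setminus L$. Say that one vector \emph{follows} another if each of its non-zero entries has the same sign as the corresponding entry of the other. Let $\Ccal$ be the set of all $x\in\Rset^s$ such that
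\begin{itemize}
\item $|x|=0$, $x$ follows $z$, and $Ax$ follows $Az$;
\item there is $\theta\geq0$ with $x_j=\theta y_j$ for all $j\in L$.
\end{itemize}
If $L=\emptyset$, we take $\theta=0$. The set $\Ccal$ is a pointed polyhedral cone containing $z$, and $\dim\Ccal\leq\min\{s-1,\#H\}$. By Carath\'eodory's theorem, $z$ is a sum of at most $\dim\Ccal$ vectors spanning extreme rays of $\Ccal$. Their values of $\theta$ add up to at most $1$.

For a summand $x$ write $X=-x_v$. If $s-1\leq12k$, then $-z_v>(s-1)D$, so some summand has $X>D$. If $s-1>12k$, then Lemma \ref{sparse} gives
$$\#H+\Lambda/\sqrt d\ \leq\ \#\tau+\sum_j\min\{1,y_j/\sqrt d\}\ <\ 6r .$$
As $-z_v>12rD$, in this case some summand satisfies
\begin{equation}\label{large}
X>2D\big(1+\theta\Lambda/\sqrt d\big).
\end{equation}

Fix such a summand $x$. Since $x$ and $z-x$ belong to $\Ccal$, each entry of $y-x$ lies between the corresponding entries of $y$ and $y^*$, and similarly after applying $A$. Hence
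\begin{equation}\label{between}
y-x\geq0\qquad\text{and}\qquad A(y-x)\leq c .
\end{equation}
If $(Ax)_i>0$, then $(Ay^*)_i<(Ay)_i\leq c_i$. So Lemma \ref{rank} applies to $x$. Let $S$ and $W$ be as in that lemma. Extremality of $x$ gives:

\medskip
($*$) if $x'\in\ker A_W$, $\supp x'\subseteq S$ and $x'_j=0$ for all $j\in L$, then $x'\in\Rset x$.
\medskip

\noindent Indeed, $x\pm\varepsilon x'\in\Ccal$ for small $\varepsilon>0$.

\medskip
\emph{Step 2: the case $\theta=0$.} Here $S\cap L=\emptyset$. By ($*$), the columns of $A_W$ indexed by $S$ have rank $\#S-1$. So $\#S\leq k$ by Lemma \ref{rank}(i). By Cramer's rule and Lemma \ref{det}, we have $x=\lambda x'$, where $\lambda>0$ and $x'$ is an integer vector with entries of absolute value at most $d^{\#S-2}\leq D$. Since $X>D$, we get $\lambda>1$. The integer vector
$$y'=y-x'=(1-\lambda^{-1})\,y+\lambda^{-1}(y-x)$$
satisfies $|y'|=n$ and $y'_v>0$. By (\ref{between}), $y'\geq0$ and $Ay'\leq b+\lambda^{-1}\one$. As $Ay'$ is integral, $Ay'\leq b$. Thus $y'$ is the required solution.

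\medskip
\emph{Step 3: the case $\theta>0$; the entries of $x$ outside $L$ are large.} Now $D=d^{r-2}$, inequality (\ref{large}) holds, and $\emptyset\neq L\subseteq S$. Put $U=S\setminus L$, and note that $v\in U$. By ($*$), the columns of $A_W$ indexed by $U$ are independent. So $\#U\leq r-1$.

Let $U'\subseteq U$ contain $v$ and have at most $r-2$ elements. Solve $A_Wx=0$ for the entries indexed by $U'$. The denominator in Cramer's rule is a non-zero integer, so Lemma \ref{det} gives
$$X\leq d^{r-3}\sum_{j\in S\setminus U'}|x_j| .$$
By (\ref{large}), $d^{r-3}\sum_{j\in L}x_j=\theta\Lambda D/d<X/2$. Hence $U'=U$ is impossible, that is, $\#U=r-1$. Taking $U'=U\setminus\{i\}$, we find
\begin{equation}\label{lower}
|x_i|>\frac{dX}{2D}\qquad\text{for all } i\in U\setminus\{v\}.
\end{equation}

By Lemma \ref{rank}(i), the columns indexed by $S$ have rank exactly $r-1$. Choose $r-1$ rows of $A_W$ that are independent on $U$, and let $m_j\in\Zset^{r-1}$ be the $j$-th column of these rows. Put $M=(m_j)_{j\in U}$ and $\delta=|\det M|$. For $j\in L$, let $\xi^j$ be the unique vector of $\ker A_W$ with $\xi^j_j=1$ and support in $U\cup\{j\}$. Its part indexed by $U$ is $-M^{-1}m_j$, and
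$$x=\theta\sum_{j\in L}y_j\xi^j .$$
For $j,l\in L$ and $i\in U\setminus\{v\}$ we have
$$|\xi^j_v|\leq D/\delta\qquad\text{and}\qquad|\xi^j_i\xi^l_v-\xi^j_v\xi^l_i|\leq D/\delta .$$
Indeed, the left-hand sides equal $|\det M'|/\delta$, where $M'$ arises from $M$ by replacing $m_v$ by $m_j$, respectively $m_i,m_v$ by $m_j,m_l$. Multiply the second inequality by $\theta y_l$, sum over $l\in L$, and divide by $|x_ix_v|$. With $\alpha_j=\xi^j_v/x_v$, and using (\ref{lower}), we get
\begin{equation}\label{parallel}
\Big|\frac{\xi^j_i}{x_i}-\alpha_j\Big|\leq\eta:=\frac{2\theta\Lambda D^2}{\delta dX^2}\qquad(j\in L,\ i\in U),
\end{equation}
the case $i=v$ being trivial. Moreover,
$$\alpha_j\leq\frac D{\delta X},\qquad\theta\sum_{j\in L}y_j\alpha_j=1,\qquad
\theta\Lambda\eta=\frac2\delta\Big(\frac{\theta\Lambda D}{\sqrt d\,X}\Big)^2<\frac12,$$
where the last inequality follows from (\ref{large}).

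\medskip
\emph{Step 4: the case $\theta>0$; an integer correction.} Let $L'=\{j\in L:\alpha_j\geq\eta\}$. Since $\theta\leq1$, the last three relations give
$$1\leq\theta\Lambda\eta+\sum_{j\in L'}y_j\alpha_j<\frac12+\frac D{\delta X}\sum_{j\in L'}y_j .$$
As $X>2D$, it follows that $\sum_{j\in L'}y_j>\delta$.

The group $\Zset^{r-1}/M\Zset^{r-1}$ has order $\delta$. Any sequence of $\delta$ of its elements has a non-empty subsequence with sum zero, as one sees by comparing partial sums. So there are integers $0\leq u_j\leq y_j$, $j\in L'$, such that $1\leq\sum u_j\leq\delta$ and $\sum u_jm_j\in M\Zset^{r-1}$. Then
$$x'=\sum_{j\in L'}u_j\xi^j$$
is an integer vector of $\ker A_W$ with support in $S$. By (\ref{parallel}) and the definition of $L'$,
$$0\leq\frac{x'_i}{x_i}\leq2\sum_{j\in L'}u_j\alpha_j\leq\frac{2D}X<1\qquad(i\in U).$$
Together with $0\leq u_j\leq y_j$ and (\ref{between}), this shows that $y-x'\geq0$ and that $x'$ follows $x$. In particular $x'_j\geq0$ for $j\notin\tau$, so $Ax'\geq0$ by Lemma \ref{rank}(ii). Finally, $x'_v=x_v\sum u_j\alpha_j<0$. Thus $y-x'$ is the required solution.
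\end{proof}

\section{Stability of $\depth R/I^n$ and $\Ass(R/I^n)$}

Let $I=(t^{a_1},\dots,t^{a_s})$ be a proper ideal of $R$, where $|a_j|\leq d$. The generators need not be minimal. We keep the notation $A$, $P$, $k$ and $T$ of Section 1, so $P$ is the Newton polyhedron of $I$. For $b\in\Zset^r$, we have $t^b\in I^n$ if and only if $\Sigma(b,n)$ has an integer solution. Here $t^b\notin I^n$ when $b$ has a negative entry.

We begin with the case in which ($\sharp$) fails.

\begin{Proposition}\label{compact}
Let $r\geq3$, and assume that $P$ has a compact facet. Then $s\geq r$, and $\depth R/I^n=0$ for all $n\geq rd^{r-2}$.
\end{Proposition}

\begin{proof}
The normal $w$ of this facet has positive entries, and the facet contains $r$ affinely independent columns, say $a_1,\dots,a_r$. Since $w_1\neq0$, the first $r$ columns of $A_{\{2,\dots,r\}}$ form a non-singular matrix. By Cramer's rule and Lemma \ref{det}, for each $i=2,\dots,r$ there is an integer vector $x^i$ with support in $[r]$ and entries of absolute value at most $d^{r-2}$ such that
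$$|x^i|=0,\qquad(Ax^i)_i>0,\qquad(Ax^i)_l=0\ \text{ for } l\neq1,i .$$
As $w\cdot Ax^i=0$, we have $(Ax^i)_1\leq-1$.

Choose $y\in\Nset^s$ with $|y|=n$, with support $[r]$, and with $y_j\geq d^{r-2}$ for $j\in[r]$. Put $b=Ay-e_1$. Then $y+x^i\geq0$ and $A(y+x^i)\leq b+(Ax^i)_ie_i$. So $b\geq0$, and $t^b\in I^n:t_i^\infty$ for $i\geq2$. Also $t_1t^b\in I^n$. But $t^b\notin I^n$, because $w\cdot b<n\gamma(w)$. Hence $H^0_\mm(R/I^n)\neq0$.
\end{proof}

For a monomial ideal $J$ and $c\in\Zset^r$, let
$$\Delta_c(J)=\{F\subseteq[r]:\ t^{c-e_F}\in J\},\qquad\text{where } e_F=\sum_{i\in F}e_i .$$
This is a simplicial complex, and the Koszul complex gives
\begin{equation}\label{betti}
\Tor_p^R(J,K)_c\cong\widetilde H_{p-1}(\Delta_c(J);K);
\end{equation}
see \cite[Theorem 1.34]{MS}. In particular, $\Tor^R_p(J,K)_c\neq0$ implies $t^c\in J$.

\begin{Proposition}\label{noncompact}
Let $r\geq3$ and $s\geq2$, and assume that $P$ has no compact facet. Then $\depth R/I^n=\depth R/I^{n+1}$ for all $n\geq kT$.
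\end{Proposition}

\begin{proof}
Let $c\in\Zset^r$. Suppose that $\Sigma(c,n+1)$ has an adapted solution whose $v$-th entry exceeds $T$. Proposition \ref{key}, applied to the vectors $b=c-e_F$, shows that $t^b\in I^{n+1}$ implies $t^{b-a_v}\in I^n$. The converse is obvious. Hence
\begin{equation}\label{shift}
\Delta_c(I^{n+1})=\Delta_{c-a_v}(I^n).
\end{equation}

Assume $\Tor_p^R(I^{n+1},K)_c\neq0$. Then $c\in(n+1)P$, so $\Sigma(c,n+1)$ has an adapted solution by Lemma \ref{adapted}. Its support has at most $k$ elements, so one of its entries exceeds $T$. By (\ref{betti}) and (\ref{shift}), $\Tor_p^R(I^n,K)\neq0$.

Conversely, assume $\Tor_p^R(I^n,K)_c\neq0$. Then $\Sigma(c,n)$ has an adapted solution $y^*$, and $y^*_v\geq T>0$ for some $v$. The vector $y^*+e_v$ has the same support as $y^*$, so it is an adapted solution of $\Sigma(c+a_v,n+1)$. Applying (\ref{shift}) to $c+a_v$, we get $\Tor_p^R(I^{n+1},K)\neq0$.

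Thus $I^n$ and $I^{n+1}$ have the same projective dimension, and the Auslander--Buchsbaum formula completes the proof.
\end{proof}

The two propositions combine to give the main result.

\begin{Theorem}\label{main}
Let $I$ be a proper ideal of $K[t_1,\dots,t_r]$ generated by $s$ monomials of degree at most $d$, where $r,s\geq2$. Put $k=\min\{r,s\}$ and
$$B=k\min\{s-1,12k\}\,d^{k-2}.$$
Then, for all $n\geq B$,
$$\Ass(R/I^n)=\Ass(R/I^B)\qquad\text{and}\qquad\depth R/I^n=\depth R/I^B .$$
In particular, $\astab(I)$ and $\dstab(I)$ are at most $12r^2d^{r-2}$.
\end{Theorem}

\begin{proof}
In at most two variables the depth is constant for $n\geq1$, since it depends only on whether $I$ is principal. For $r\geq3$, the statement on depth follows from Propositions \ref{compact} and \ref{noncompact}. Note that $B=kT$, and that $B\geq rd^{r-2}$ when $s\geq r$.

Every associated prime of $R/I^n$ has the form $(t_i:i\in W)$ with $\emptyset\neq W\subseteq[r]$. Let $R_W=K[t_i:i\in W]$, and let $I_W\subseteq R_W$ be obtained from $I$ by setting the other variables equal to $1$. Inverting those variables shows that
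$$(t_i:i\in W)\in\Ass(R/I^n)\iff I_W\neq R_W\ \text{ and }\ \depth R_W/I_W^n=0 .$$
The ideal $I_W$ is generated by $s$ monomials of degree at most $d$, and $B$ is non-decreasing in $r$. By the first part, the condition on the right does not depend on $n$ for $n\geq B$.
\end{proof}

The theorem leaves out principal ideals, for which both indices are $1$. The next example shows that the exponent of $d$ cannot be lowered for either index, even for ideals with $r$ generators of the same degree.

\begin{Example}\label{sharp}
Let $r\geq3$ and $d\geq r-1$. Put $m=r-2$, $p=d-m$ and $u=t_1\cdots t_m$. Let $I$ be generated by the following $r$ monomials of degree $d$:
$$g_0=u\,t_{m+1}^{p-1}t_r,\qquad g_1=u\,t_1^p,\qquad g_j=u\,t_j^pt_r/t_{j-1}\quad(2\leq j\leq m+1).$$
Then $\mm\in\Ass(R/I^n)$ if and only if
$$n\geq N:=1+p+\cdots+p^m .$$
Consequently both $\astab(I)$ and $\dstab(I)$ exceed $(d-r+2)^{r-2}$.
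\end{Example}

\begin{proof}
For $x=(x_0,\dots,x_{m+1})\in\Nset^r$ with $|x|=n$, write $g^x=\prod_jg_j^{x_j}$. In $g^x$, the exponent of $t_j$ is $n+px_j-x_{j+1}$ for $1\leq j\leq m$. The exponent of $t_r$ is $n-x_1$, and that of $t_{m+1}$ is
$$\varphi(x)=(p-1)x_0+px_{m+1}.$$

Let $n\geq N$ and $f=g_0^n/t_r$. Then $t_rf\in I^n$, while $f\notin I^n$ for degree reasons. For $1\leq j\leq m+1$, take
$$x=(x_0,1,p,\dots,p^{j-1},0,\dots,0)\quad\text{with } |x|=n .$$
Then $g^x$ divides $f$ times a power of $t_j$. Hence $f\in I^n:\mm^\infty$, and $\mm\in\Ass(R/I^n)$.

Now let $n<N$, and assume that $t_rt^b$ and $t_{m+1}t^b$ belong to $I^n$. It suffices to show that $t^b\in I^n$. Choose $x,x'$ with $|x|=|x'|=n$ such that $g^x$ divides $t_rt^b$ and $g^{x'}$ divides $t_{m+1}t^b$. Both satisfy
\begin{equation}\label{chain}
px_j-x_{j+1}\leq b_j-n\qquad(1\leq j\leq m).
\end{equation}
We need a solution $x''\in\Nset^r$ of (\ref{chain}) with $|x''|=n$, $x''_1\geq x'_1$ and $\varphi(x'')\leq\varphi(x)$, for then $g^{x''}$ divides $t^b$. These requirements involve only the entry $x'_1$ of $x'$. So we may lower $x'_2,\dots,x'_{m+1}$ in turn, and raise $x'_0$ accordingly, to arrange that
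$$x'_{j+1}=\max\{0,\ px'_j+n-b_j\}\qquad(1\leq j\leq m).$$

Suppose first that $x'_{m+1}\leq x_{m+1}$. Start with $x''_j=\max\{x_j,x'_j\}$ for $1\leq j\leq m+1$. Lower $x''_1$ to $x'_1$ in steps of one, then $x''_2$ to $x'_2$, and so on. The inequalities (\ref{chain}) hold throughout. Stop as soon as $\sum_{j\geq1}x''_j\leq n$, and put $x''_0=n-\sum_{j\geq1}x''_j$. If no step was needed, then $x''_0\leq x_0$, and otherwise $x''_0=0$. Also $x''_{m+1}\leq x_{m+1}$ and $x''_1\geq x'_1$. So $x''$ is as required.

Suppose next that $x'_{m+1}>x_{m+1}$. Put $h_j=x'_j-x_j$ and $\sigma_j=ph_j-h_{j+1}$. If $h_{j+1}>0$, then $x'_{j+1}>0$, so the $j$-th inequality of (\ref{chain}) is an equality for $x'$. This gives $\sigma_j\geq0$ and $h_j>0$. By descending induction, $\sigma_j\geq0$ for all $1\leq j\leq m$. Since $g^x$ and $g^{x'}$ have the same degree,
$$\varphi(x')-\varphi(x)=h_1-\sum_{i=1}^m\sigma_i .$$
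If this integer were positive, we would have
$$h_{j+1}=p^jh_1-\sum_{i=1}^jp^{j-i}\sigma_i\geq p^j\Big(h_1-\sum_{i=1}^m\sigma_i\Big)\geq p^j\qquad(0\leq j\leq m).$$
Then $n\geq h_1+\cdots+h_{m+1}\geq N$, a contradiction. Hence $\varphi(x')\leq\varphi(x)$, and we can take $x''=x'$.
\end{proof}

\begin{Remark}
Let $B(r,d)$ be the largest value of $\astab(I)$, or of $\dstab(I)$, among monomial ideals in $r\geq3$ variables generated in degrees at most $d$. For $d\geq r-1$, Theorem \ref{main} and Example \ref{sharp} give
$$(d-r+2)^{r-2}<B(r,d)\leq12r^2d^{r-2}.$$
So $B(r,d)$ has order exactly $d^{r-2}$ for each fixed $r$. We have not determined the leading constant. In particular, we do not know whether the factor $12r^2$ can be replaced by $1$.
\end{Remark}

\end{document}
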